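\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\bT}{\overline{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

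\title{Vector fields and moduli of Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a Fano 3-fold with terminal quotient singularities has finite
automorphism group if $h^{2,1}\ge9$, and that this bound is sharp.
For Picard rank~1 and index~1 it is enough that $h^{2,1}\ge1$.
We also count moduli without assuming a K3 elephant.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we find the largest value of $h^{2,1}$ for a Fano 3-fold
that carries a nonzero vector field. Above this value, the number of moduli
is determined by the Hodge numbers, the genus and the singularities.
The results hold in every codimension, and use neither equations nor
classification.

By a {\em Fano 3-fold} we mean a complex projective 3-fold $X$ with $-K_X$ ample
whose singularities form a basket $\cB$ of terminal quotient points
$\frac1r(1,a,-a)$. Its {\em genus} is $g_X=h^0(X,-K_X)-2$.
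It has {\em index~1} if $-K_X$ is not numerically equivalent to $qA$ for any
Weil divisor $A$ and integer $q\ge2$. The group $\Aut X$ is linear
algebraic, so it is finite exactly when $h^0(X,T_X)=0$.

Brown and Fatighenti \cite{BF} express $h^1(X,T_X)-h^0(X,T_X)$ in terms of
Hodge numbers when $|{-}K_X|$ contains a {\em K3 elephant}, that is, a surface
with canonical singularities. They prove that $h^0(X,T_X)=0$ for index~1
complete intersections in weighted projective space or in a weighted
Grassmannian $w\mathrm{Gr}(2,5)$. We remove the elephant from the first
statement, and replace the format in the second by a topological condition.

\begin{thm}\label{th!main}
Let $X$ be a Fano 3-fold.
\begin{enumerate}
\item\label{main1}
We have
\[
h^1(X,T_X)-h^0(X,T_X)=19-g_X-\sum_{\cB}(r-1)+h^{2,1}(X)-h^{1,1}(X).
\]
\item\label{main2}
If $h^{2,1}(X)\ge9$, then $h^0(X,T_X)=0$. This is sharp: there is a Fano
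3-fold of index~1 with $h^{2,1}=8$ and infinite automorphism group.
\item\label{main3}
If $X$ has Picard rank~1 and index~1, and $h^{2,1}(X)\ge1$, then $h^0(X,T_X)=0$.
\end{enumerate}
\end{thm}

Part~\eqref{main1} is a short Riemann--Roch calculation, given in \S\ref{s!rr}.
Parts~\eqref{main2} and~\eqref{main3} occupy \S\S\ref{s!gm}--\ref{s!gabound},
and the extremal 3-fold is Example~\ref{eg!sharp}.

\section{Preliminaries}

\subsection{Fano 3-folds with vector fields}

For smooth $X$ the answer is known through the classification.
Kuznetsov, Prokhorov and Shramov \cite[Theorem~1.1.2]{KPS} treat Picard rank~1,
where an infinite group forces $h^{2,1}=0$. Cheltsov, Przyjalkowski and Shramov
\cite{CPS} treat all ranks, and find four families with infinite group and
$h^{2,1}>0$.

For orbifolds, the results we know of start from equations.
Weighted hypersurfaces and complete intersections are studied in
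\cite{PS,ST,Esser}. Kim, Kishimoto and Won \cite{KKW} compute the groups for the
20 families of Fano 3-fold hypersurfaces where they are infinite.
The Grassmannian case of \cite{BF} reaches codimension~3. All 250 families
tabulated in \cite{BF} have $h^{2,1}\ge14$, so Theorem~\ref{th!main}\eqref{main2}
applies to each of them.

Our method is different. An infinite $\Aut X$ contains $\Gm$ or $\Ga$.
The cohomology $H^3(X)$ then comes from irrational ruled surfaces lying above
curves on a quotient surface. Ampleness of $-K_X$ reduces the study of these
curves to a Hirzebruch surface $\F_n$, and terminality bounds~$n$.

We write $\sigma$ and $F$ for the minimal section and the fibre of $\F_n$.
Thus $-K_{\F_n}\sim2\sigma+(n+2)F$, and $x\sigma+yF$ is big exactly when $x,y>0$.
We write $g(\Gamma)$ for the geometric genus of a curve, $q(D)$ for the
irregularity of a resolution of a surface, and $N_\Gamma$ for the coefficient of
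$\Gamma$ in a divisor~$N$.

\subsection{The quotient surface}\label{s!quot}

Let $G=\Gm$ or $\Ga$ act faithfully on $X$, and set $H=-K_X$.
By Rosenlicht's theorem $X$ has an invariant open subset $U\times G$.
So $\C(X)=\K(t)$, where $\K=\C(U)$ and $t$ is the coordinate on~$G$.
The surface $U$ is rational, since $X$ is rationally connected.
Let $E_\infty$ be the divisor $t=\infty$ over $X$, and for $G=\Gm$ let $E_0$ be the
divisor $t=0$. These are the only invariant divisors over $X$ whose valuations
are trivial on~$\K$.

If $E$ is a prime divisor over $X$ and $\ord_E$ is nontrivial on $\K$, then
$\ord_E|_\K=p(E)\ord_\Gamma$ for an integer $p(E)\ge1$ and a curve $\Gamma$ on
some model of $\K$. We say that $E$ lies {\em above} $\Gamma$. We call $\Gamma$
{\em visible} if a prime divisor of $X$ itself lies above it. For a divisor $N$
on a model containing all visible curves, let $N_X=\sum p(D)N_\Gamma D$, summed
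over all $\Gamma$ and all $D\subset X$ above~$\Gamma$.

\begin{lemma}\label{lem!S}
There is a smooth projective model $S$ of $\K$ containing all the visible curves,
on which the invisible curves are finite in number, have negative definite
intersection matrix, and have nonnegative degree against $K_S$.
\end{lemma}

\begin{proof}
Any model contains all but finitely many visible curves, and only finitely many
invisible ones. Take a smooth model $S$ containing all visible curves.
If the invisible curves are not negative definite, they support a nonzero
effective nef divisor~$W$. For $N$ sufficiently ample, $h^0(S,N+jW)$ is then
unbounded in $j$, by Riemann--Roch. But $H^0(S,N+jW)\subset H^0(X,N_X)$, a
contradiction. Now contract invisible $(-1)$-curves until none is left.
\end{proof}

We fix this $S$. We use {\em negativity} on $S$ in the following form: a
$\Q$-divisor is effective if its coefficients along visible curves are $\ge0$ and its
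degrees on invisible curves are $\le0$. Since $S$ is rational,
$h^0(K_S+\Gamma)\ge g(\Gamma)$ for every curve $\Gamma\subset S$.

\begin{lemma}\label{lem!h21}
For a curve $\Gamma\subset S$ let $h_\Gamma=\sum q(D)-g(\Gamma)$, summed over
the prime divisors $D\subset X$ above $\Gamma$. Then $h^{2,1}(X)=\sum_\Gamma h_\Gamma$.
\end{lemma}

\begin{proof}
Shrink $U$ so that $U\subset S$ and no component of $X\setminus(U\times G)$
lies above a curve meeting~$U$. The coefficient of $u^2v$ in the Hodge--Deligne
polynomial is additive. It equals $-h^{2,1}(X)$ for the orbifold $X$, and $-q(D)$
for a surface $D$, and it vanishes for curves. For $U\times G$ it is the
coefficient of $u$ for $U$, namely $\sum_{\Gamma\subset S\setminus U}g(\Gamma)$.
Since $E_0$ and $E_\infty$ are rational, the formula follows.
\end{proof}

\subsection{Discs and anticanonical sections}

We use the standard description of valuations of $\K(t)$ by discs, which goes back
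to MacLane; see \cite{Ber}. Fix $\Gamma$, and extend $w=\ord_\Gamma$ to the algebraic
closure of the completion of $\K$, a field of Puiseux series.
Divisors $E$ above $\Gamma$ correspond to Galois orbits of discs
$\{w(t-c)\ge\rho\}$ with $\rho\in\Q$. We call $\rho=\rho(E)$ the {\em radius};
note that it increases as the disc shrinks. The valuation $x_E=\ord_E/p(E)$ is
given by
\[
x_E\Bigl(a\prod(t-z_i)\Bigr)=w(a)+\sum\min\{\rho,w(z_i-c)\},
\]
and $p(E)$ is the least common denominator of $\rho$ and the exponents of $c$ that
are less than~$\rho$.

Let $A(E)$ be the log discrepancy of $E$, and put $\alpha(E)=A(E)/p(E)$.
Since $X$ is terminal, $A(E)\ge1$, with equality only for divisors of~$X$.

Fix a rational 2-form $\omega\ne0$ on $S$. Then
\begin{equation}\label{eq!form}
\ord_E(\omega\wedge dt)+1=p(E)\bigl(w(\omega)+1+\rho(E)\bigr).
\end{equation}
Indeed this is clear if $c\in\K$ and $\rho\in\Z$, and under a finite extension
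of $\K$ both sides are multiplied by the ramification index of~$E$.

A {\em section} means a nonzero $s=P\cdot(\omega\wedge dt)^{-m}\in H^0(X,mH)$, for
some $m>0$ with $mH$ Cartier. For $\Ga$ we have $P\in\K[t]$. For $\Gm$ we
use only eigenvectors, so that $P$ is a Laurent monomial, and only discs
with centre~$0$. By \eqref{eq!form},
\begin{equation}\label{eq!ord}
\frac{\ord_E(s)}{m\,p(E)}=\frac{x_E(P)}m-w(\omega)-1-\rho(E)+\alpha(E).
\end{equation}
This is $\ge0$ for all $s$, and it is $0$ for some $s$, since $H$ is ample.

If $P$ has leading term $at^d$, define the {\em level} of $s$ and a
$\Q$-divisor on $S$ by
\[
u(s)=\frac dm-1,\qquad \Theta(s)=\frac1m\dv a-\dv\omega\sim_\Q-K_S.
\]
Since $x_E(P)\le w(a)+d\rho(E)$, we obtain
\begin{equation}\label{eq!theta}
\Theta(s)_\Gamma\ge1-\alpha(E)-u(s)\rho(E).
\end{equation}
Also $\ord_{E_\infty}(s)=m(A(E_\infty)-u(s))$, so the largest level is
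$\mu_+=A(E_\infty)\ge1$. For $\Gm$ the smallest level is $-\mu_-$, where
$\mu_-=A(E_0)\ge1$. For $\Ga$ it is $-1$, because $\partial/\partial t$ acts on
$H^0(X,mH)$.

\begin{lemma}\label{lem!big}
Write $\K=\C(\xi_1,\xi_2)$. There is a section $s$ of level~$1$ such that
$\xi_1s$ and $\xi_2s$ are also sections. Hence $-K_S-N$ is big whenever
$\Theta(s')\ge N$ for all sections $s'$ of level~$1$.
For $G=\Gm$ the same holds at level~$-1$.
\end{lemma}

\begin{proof}
By ampleness some section $s$ vanishes on the polar divisors of $\xi_1$ and $\xi_2$.
If $\mu_+=1$, then $E_\infty$ is a divisor of $X$; we may choose $s$ not
vanishing along it, so that $u(s)=1$. Otherwise there are sections with levels on both sides
of~$1$, and we multiply $s$ by suitable powers of these. Level $-1$ is symmetric.
\end{proof}

\section{Moduli and automorphisms}

\subsection{Counting moduli without an elephant}\label{s!rr}

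\begin{proof}[Proof of Theorem~\ref{th!main}\eqref{main1}]
Consider the virtual orbifold bundle
\[
\mathcal V=T_X-\Omega^1_X-\cO_X(-K_X)+\cO_X(K_X).
\]
An element of a local group acts on $T_X$ with eigenvalues
$\zeta,\zeta^a,\zeta^{-a}$, so its trace on $\mathcal V$ is zero.
The singular points therefore contribute nothing to Kawasaki's
Riemann--Roch formula \cite{Kaw} for~$\mathcal V$. In orbifold Chern classes,
$\ch\mathcal V=2\ch_3(T_X)-\frac13c_1^3=c_3-c_1c_2$. By \cite{Bl} and
\cite[\S10]{YPG},
\[
c_3=e(X)-\sum_\cB\Bigl(1-\frac1r\Bigr),\qquad
c_1c_2=24-\sum_\cB\Bigl(r-\frac1r\Bigr),
\]
where $e(X)=2+2h^{1,1}-2h^{2,1}$ is the Euler characteristic.
Hence $\chi(\mathcal V)=e(X)-24+\sum(r-1)$.
Substituting $\chi(\Omega^1_X)=h^{2,1}-h^{1,1}$, $\chi(-K_X)=g_X+2$ and
$\chi(K_X)=-1$ gives
\[
\chi(T_X)=g_X-19+\sum_\cB(r-1)+h^{1,1}-h^{2,1}.
\]
Finally $T_X\cong\Omega^2_X(-K_X)$ has $H^2=H^3=0$, by Akizuki--Nakano vanishing
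for orbifolds.
\end{proof}

\begin{remark}
If $E$ is a quasismooth K3 elephant, then $19-g_X-\sum(r-1)$ equals
$h^{1,1}(E)-h^0(\cO_E(E))=h^{1,1}(E)-g_X-1$. This is the constant $\alpha_E$
that the argument of \cite{BF} produces; the 2017 preprint misprints the last sign.
\end{remark}

\subsection{Actions of the multiplicative group}\label{s!gm}

Here $G=\Gm$. We encode the sections by a family of divisors on $S$, as in
Altmann--Hausen \cite{AH}, and read terminality as a condition on lattice
points, as in \cite{BHHN}.

Write $E(\Gamma,\rho)$ for the invariant divisor of radius $\rho$ above $\Gamma$,
and $\alpha(\Gamma,\rho)$ for its value of~$\alpha$. Its irregularity is $g(\Gamma)$,
and its multiplicity $p$ is the denominator of $\rho$. For rational $u\in[-\mu_-,\mu_+]$ define
\[
N(u)_\Gamma=\min\{\Theta(s)_\Gamma: u(s)=u\},\qquad Q(u)=-K_S-N(u).
\]
As the anticanonical ring is finitely generated, the minimum exists and is convex and
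piecewise linear in~$u$. The divisor $Q(u)$ is nef, since for each curve some effective
divisor $\Theta(s)-N(u)$ does not contain it. By Lemma~\ref{lem!big}, $Q(\pm1)$ is big.
By \eqref{eq!theta} and negativity, $N(0)\ge0$. By \eqref{eq!ord},
\begin{equation}\label{eq!legendre}
\alpha(\Gamma,\rho)=\max_u\bigl(1-N(u)_\Gamma-u\rho\bigr).
\end{equation}
Multiplying $t$ by an element of $\K^*$ shifts all radii above $\Gamma$ by an integer.

\begin{lemma}\label{lem!gm}
Suppose that $h^{2,1}(X)>0$. Then exactly one curve $\Gamma$ has $h_\Gamma>0$, and
$-2K_S-\Gamma$ is big. After a shift, the radii of the divisors of $X$ above
$\Gamma$ are either
\begin{enumerate}
\item[(a)] $0$ and $1$, so that $h_\Gamma=g(\Gamma)$; or
\item[(b)] $0$, $\rho$ and $1$ with $0<\rho<1$, so that $h_\Gamma=2g(\Gamma)$.
\end{enumerate}
In case~\textup{(b)} we have $\mu_\pm>1$ and $N(0)_\Gamma\ge\frac12$.
\end{lemma}

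\begin{proof}
If $h_\Gamma>0$, then $g(\Gamma)>0$ and at least two divisors of $X$ lie above
$\Gamma$. We first show that their least and greatest radii are integers.

Let $D\subset X$ lie above $\Gamma$ with $p=p(D)>1$. The $p$th roots of unity
act trivially on~$D$. Take either limit point of a general orbit in $D$,
and diagonalise the action in an orbifold chart there, with coordinates
$z_1,z_2,z_3$. In this chart $D$ is fixed pointwise by a nontrivial diagonal
matrix, so it is a coordinate plane, say $z_3=0$. As the orbit is general,
neither $z_1$ nor $z_2$ is repelling. They are not both attracting, since $\Gamma$ is
irrational. So one axis, say that of $z_1$, lies in a fixed curve $C$ birational to
$\Gamma$. The weight of $z_3$ is nonzero since the action is faithful, and $z_3$ is not
attracting since $X$ does not dominate~$C$. Thus $z_2=0$ is a second divisor of $X$
above~$\Gamma$. It has a local equation $at^{\pm p}$, with $a\in\K$, of order zero
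along $D$, where the sign depends on the limit chosen. So its radius is larger than
$\rho(D)$ for one limit and smaller for the other. Hence $\rho(D)$ is not extreme.

Let $\delta_\Gamma\in\Z_{>0}$ be the difference of the extreme radii.
We have $N(1)+N(-1)\ge2N(0)\ge0$, and by \eqref{eq!theta} the coefficient of $\Gamma$ in
$N(1)+N(-1)$ is at least $\delta_\Gamma$. Since $Q(1)+Q(-1)$ is big, so is
$-2K_S-\sum_{h_\Gamma>0}\delta_\Gamma\Gamma$. Each $|K_S+\Gamma|$ is nonempty, so
$\sum\delta_\Gamma=1$.

It remains to study the radii between $0$ and $1$. Attach to $E(\Gamma,j/p)$ the
primitive vector $v=(j,p)$, and to $E_\infty$ and $E_0$ the vectors $(-1,0)$ and $(1,0)$.
By \eqref{eq!legendre} the log discrepancy is a convex homogeneous function $A(v)$,
and $A(v)\ge1$ at all nonzero lattice points with $p\ge0$.
Suppose that two divisors of $X$ have vectors $v\equiv v'$ mod~$2$, with $v\ne\pm v'$.
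Then $v''=(v+v')/2$ has $A(v'')=1$, so it is a third divisor of~$X$.
By \eqref{eq!ord}, every section that vanishes along $v$ vanishes along
$v''$. This contradicts ampleness.

The classes of $(0,1)$ and $(1,1)$ are taken. So there is at most one intermediate
divisor, and its vector is $(1,0)$ mod~$2$. If it exists, then $E_0$ and $E_\infty$ are
not divisors of $X$, and \eqref{eq!theta} gives $N(0)_\Gamma\ge\frac12$.
\end{proof}

Let $D_0=E(\Gamma,0)$ and $D_1=E(\Gamma,1)$. For a section of level $u$,
formula \eqref{eq!ord} gives
\begin{equation}\label{eq!D01}
\ord_{D_1}(s)-\ord_{D_0}(s)=mu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th!main}\eqref{main3} for $\Gm$]
Every section of level $-1$ vanishes to order at least $m$ along~$D_0$.
With Picard rank~1 and index~1, $D_0$ is numerically a positive integer multiple
of $H$, so every such section has divisor $mD_0$. This contradicts
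Lemma~\ref{lem!big}.
\end{proof}

Put $b=1/\mu_++1/\mu_-$, and consider the nef divisor
\begin{equation}\label{eq!b}
Q(\mu_+)/\mu_++Q(-\mu_-)/\mu_-=-bK_S-N'.
\end{equation}
Here $N'\ge bN(0)\ge0$ by convexity, and $N'_\Gamma\ge1$ by \eqref{eq!theta}.

\begin{lemma}\label{lem!hyp}
In case~\textup{(b)}, if $g(\Gamma)\ge5$ then $\Gamma$ is hyperelliptic.
\end{lemma}

\begin{proof}
The divisor $-bK_S-\Gamma$ is pseudoeffective and $K_S+\Gamma$ moves, so $b>1$.
Inverting $t$ if necessary, we may assume that $1<\mu_+<2$. As $A(E_\infty)$ is not an
integer, the centre of $E_\infty$ is a singular point. The general orbit
converges to it, so it has an invariant affine neighbourhood
$\frac1r(1,a,-a)$ on which the coordinates $x,y,z$ have positive weights
$\kappa,\lambda,\lambda'$. Here weight means order along $E_\infty$,
so $\kappa+\lambda+\lambda'=\mu_+$. Since $yz$ is a function on $X$, we have
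$\lambda+\lambda'=1$. Say $\lambda'\ge\frac12$.

The irrational curve $\Gamma$ appears on the toric surface $E_\infty$, where it is
defined by a polynomial $f(x,y,z)$ of some weight $d$, not divisible by any
coordinate. The divisor $f=0$ of $X$ lies above $\Gamma$ and has $p=1$.
A section of level $\mu_+$ does not vanish at the singular point, so by
\eqref{eq!D01} this divisor is $D_0$. A section of level $-\mu_-$ is locally a
polynomial of weight $m(\mu_++\mu_-)$, and by \eqref{eq!D01} it is
divisible by $f^{m\mu_-}$. Therefore
\[
d\le1+\mu_+/\mu_-<2+\kappa.
\]

By Baker's bound for the genus, the Newton polygon of $f$ has at least five interior
lattice points. These are monomials $xyz\cdot M$, where $M$ has weight
$d-1-\kappa<1$. No such $M$ is divisible by $yz$ or $z^2$, so at least four of them
involve only $x$ and $y$. If $e$ is the positive generator of
$\kappa\Z\cap\lambda\Z$, it follows that $3e<1$.

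Suppose that $\deg_zf\ge3$. Then $3(1-\lambda)\le d$, so $3\lambda+\kappa>1$.
As $\kappa<\frac13$, we get $\lambda>\frac29$. Thus $e<2\lambda$, so $e=\lambda$ and
$\lambda\in\kappa\Z$. Both $d$ and $d-1-\kappa$ are weights of monomials in $x$ and
$y$, so $1\in\kappa\Z$. But then $3\lambda<1$ implies $3\lambda+\kappa\le1$, a
contradiction. So the Newton polygon has lattice width at most~$2$, and $\Gamma$ is
hyperelliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th!main}\eqref{main2} for $\Gm$]
Suppose that $h^{2,1}(X)\ge9$. Then either we are in case~(a) with $g(\Gamma)\ge9$,
or we are in case~(b) with $\Gamma$ hyperelliptic and $g(\Gamma)\ge5$.

Recall that $-2K_S-\Gamma$ is big. If $S=\PP^2$, then $\Gamma$ is a quintic of genus
$5$ or $6$. Such a curve is not hyperelliptic, so this does not occur.
Hence there is a birational morphism $S\to\F_n$. The image of $\Gamma$ has class
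$j\sigma+lF$ with $j\in\{2,3\}$ and $jn\le l\le2n+3$. If $j=3$, then $n\le3$ and
$g(\Gamma)\le2l-3n-2\le7$. A curve of genus at least $3$ with a map of degree~$3$
to $\PP^1$ is not hyperelliptic, so this does not occur either.

Thus $j=2$ and $l=2n+i$ with $0\le i\le3$, and $g(\Gamma)\le n+i-1$.
Regard $\sigma$ as a curve on $S$, and put $\phi=1-N(0)_\sigma$.
Push $Q(0)$ and \eqref{eq!b} down to $\F_n$, where they remain nef.
Intersecting them with $\sigma$ and $F$ respectively gives
\begin{equation}\label{eq!phi}
n\phi\le2-iN(0)_\Gamma,\qquad b(1+\phi)\ge2.
\end{equation}

By convexity there is a $\theta$ with $1-N(u)_\sigma\le\phi+\theta u$ for all $u$.
Shifting the radii above $\sigma$, we may assume that $0\le\theta<1$. By
\eqref{eq!legendre},
\begin{equation}\label{eq!tent}
\alpha(\sigma,\rho)\le\phi+\max\{(\theta-\rho)\mu_+,(\rho-\theta)\mu_-\}.
\end{equation}
Since $\alpha(\sigma,0)$ and $\alpha(\sigma,1)$ are at least $1$, we have
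$1-\phi\le\theta\mu_+$ and $1-\phi\le(1-\theta)\mu_-$. So $b(1-\phi)\le1$.
With \eqref{eq!phi} this gives $\phi\ge\frac13$ and $n\le6$.
Hence $g(\Gamma)\le8$, which excludes case~(a).

In case~(b) we have $n\ge6-i$, while \eqref{eq!phi} gives $n\le6-\frac32i$.
So $i=0$, $n=6$ and $\phi=\frac13$. Then equality holds above:
$\theta\mu_+=(1-\theta)\mu_-=\frac23$. Now \eqref{eq!tent} gives
\[
\alpha(\sigma,\tfrac12)\le1-\tfrac12\min\{\mu_+,\mu_-\}<\tfrac12.
\]
So $E(\sigma,\frac12)$ has log discrepancy less than $1$, a contradiction.
\end{proof}

\subsection{Actions of the additive group}\label{s!ga}

From now on $G=\Ga$, and $\mu=\mu_+$. The divisors of $X$ above any curve are
invariant under translation of $t$, so their radii are $\le0$.
By \eqref{eq!theta}, if $u(s)\ge0$ then $\Theta(s)_\Gamma\ge0$ for every visible~$\Gamma$.

Suppose that two discs have the same radius $\rho$, and centres with
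$w(c-c')=\delta<\rho$. No $z$ has both $w(z-c)>\delta$ and $w(z-c')>\delta$.
So their valuations $x,x'$ satisfy
\begin{equation}\label{eq!two}
x(P)+x'(P)\le2w(a)+(\rho+\delta)\deg P
\end{equation}
for every $P\in\K[t]$. Here and below, $a$ is the leading coefficient of~$P$.

Call $\Gamma$ {\em relevant} if $h_\Gamma>0$.

\begin{lemma}\label{lem!rel}
If $\Gamma$ is relevant, then $\Theta(s)\ge\Gamma$ for every section $s$ of level~$1$.
In particular, $\Gamma$ is rational.
\end{lemma}

\begin{proof}
At least two discs belong to divisors of $X$ above $\Gamma$. Otherwise there would be
just one such divisor, ruled over $\Gamma$ itself, and $h_\Gamma=0$.

If some disc has $\rho<0$, then $\rho\le-1/p$, and \eqref{eq!theta} gives
$\Theta(s)_\Gamma\ge1$. Suppose that all have $\rho=0$. If one has $p>1$, its centre
has a fractional negative exponent, so it has a conjugate with $\delta\le-1/p$.
If all have $p=1$, any two have $\delta\le-1$. In both cases \eqref{eq!ord} and
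\eqref{eq!two} give $\Theta(s)_\Gamma\ge1-1/p-\delta\ge1$.

By negativity $\Theta(s)\ge\Gamma$. So $-K_S-\Gamma$ is big, and $g(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th!main}\eqref{main3} for $\Ga$]
Let $D\subset X$ lie above a relevant curve. If $s$ has level~$1$, then differentiating
$2m$ times shows that $a\cdot(\omega\wedge dt)^{-m}$ is a section.
By \eqref{eq!ord} and Lemma~\ref{lem!rel}, it vanishes to order at least $m$
along~$D$. With Picard rank~1 and index~1, its divisor must be $mD$.
So $a$ is determined by $m$ up to a scalar, contrary to Lemma~\ref{lem!big}.
\end{proof}

For part~\eqref{main2} we convert the irregularities $q(D)$ into rational functions.
Fix a relevant $\Gamma$, and an equivariant log resolution $\pi\colon\tX\to X$ with a
morphism to~$S$. Base change to the strict henselisation of $\cO_{S,\Gamma}$ gives a
regular surface fibred in rational curves. Its special fibre is a tree. The
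components are the rulings $\ell_E$ of the divisors $E\subset\tX$ above $\Gamma$,
with multiplicities $p(E)$; each $E$ gives one Galois orbit of components.

Take as root the component that meets the section $E_\infty$. The stabiliser of a
component fixes the path from it to the root, so $q(E)$ does not decrease as we
move away from the root. The root has $q=0$. Let $T$ be a maximal connected
subtree of components with $q>0$. It hangs from a component, belonging to a
divisor $R$ with $q(R)=0$, and a different conjugate of $T$ hangs from the same
component. We need three facts.

First, a disc of a divisor $D$ of $T$ and a suitable conjugate disc lie in
different residue classes of a disc of~$R$. So $\rho(R)<\rho(D)$, and by \eqref{eq!two}
\begin{equation}\label{eq!cap}
x_D(P)\le w(a)+\tfrac12\bigl(\rho(D)+\rho(R)\bigr)\deg P,
\qquad x_D(t-c)\le\rho(R)\ \text{ for }c\in\K.
\end{equation}

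Second, $T$ contracts to a smooth point of the reduced fibre. To see this, contract the
fibre to the root. When $\ell_R$ is contracted, it meets at most two other
components, one of them towards the root. So all but at most one of the branches
hanging from $\ell_R$ have been contracted before. (If $\ell_R$ is the root, all of
them are contracted.) This includes $T$ or its conjugate.

Third, $\pi^*H\cdot\ell_E=0$ for each $\pi$-exceptional $E$ in $T$. Indeed $E$ is
covered by rational curves contracted by $\pi$, and an irrational ruled surface has
only one covering family of rational curves.

Contract $\pi$-exceptional $(-1)$-curves of $T$ until none is left, and call
the result $\bT$. Pullbacks from $X$ descend, and on the new surface we still have
$K=\Delta-\pi^*H$, where $\Delta$ is the image of $K_{\tX/X}$. By terminality,
$\Delta\ge0$ contains every remaining exceptional component. The $(-1)$-curves of
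$\bT$ belong to divisors of $X$, which we call {\em tips}.

Let $c_\Gamma$ be the sum of $q(D)$ over all tips above $\Gamma$, and let $Z$ be the
reduced sum of the other divisors of $X$ above $\Gamma$. For small rational
$\epsilon>0$ the divisor $H'=H+\epsilon Z$ is ample. For a tip $D$,
\begin{equation}\label{eq!tip}
\pi^*H'\cdot\ell_D=1+(\Delta+\epsilon\pi^*Z)\cdot\ell_D>1.
\end{equation}
This is because two $(-1)$-curves of $\bT$ cannot meet, so each neighbour of $\ell_D$
lies in $\Delta$ or in $Z$.

The inequality $\pi^*H'\cdot\ell_D>1$ does not depend on the resolution. In the next
lemma, $\tX$ is any log resolution on which the transforms $\tD$ of the tips are
disjoint, and $L=\lceil K_{\tX/X}+\epsilon\pi^*Z\rceil$. Thus $L\ge0$ and $\pi_*L=Z$.

\begin{lemma}\label{lem!count}
For each tip $D$ and each $\eta\in\Pic^0\tD$, we have
$h^0\bigl(\tD,(L+\tD)|_{\tD}+\eta\bigr)\ge q(D)$.
For any set of tips $D_i$ above $\Gamma$, the restriction map
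\[
H^0\Bigl(\tX,L+\sum\tD_i\Bigr)\to\bigoplus H^0\bigl(\tD_i,(L+\tD_i)|_{\tD_i}\bigr)
\]
is surjective. Taking all the tips, the source has dimension at least $c_\Gamma+1$.
\end{lemma}

\begin{proof}
We have $L=K_{\tX}+\lceil\pi^*H'\rceil$, so $H^1(L)=0$ by Kawamata--Viehweg
vanishing. This gives surjectivity, and the kernel contains the constants.

Let $\tD\to C$ be the ruling, and $\cE$ the direct image of
$(L+\tD)|_{\tD}=K_{\tD}+\lceil\pi^*H'|_{\tD}\rceil$. By \eqref{eq!tip}, $\cE$ has
rank $k\ge1$. Vanishing on $\tD$ gives $H^1(C,\cE\otimes\eta)=0$ for all
$\eta\in\Pic^0C$. So the spaces $H^0(C,\cE\otimes\eta)$ form a vector bundle on
$\Pic^0C$. By Grothendieck--Riemann--Roch its total Chern class is $\exp(-k\vartheta)$,
where $\vartheta$ is the theta class. This is nonzero in degree $g(C)$, so the bundle
has rank at least $g(C)=q(D)$.
\end{proof}

\begin{lemma}\label{lem!nu}
Suppose that $h^{2,1}(X)\ge5$. For each relevant $\Gamma$ there is a
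$\nu_\Gamma\in\{1,2\}$ such that:
\begin{enumerate}
\item[(a)] $h_\Gamma\le\nu_\Gamma c_\Gamma$;
\item[(b)] some $D\subset X$ above $\Gamma$ satisfies
$x_D(P)\le w(a)-(\nu_\Gamma-\frac12)\deg P$ for all $P\in\K[t]$;
\item[(c)] $\Theta(s)_\Gamma\ge\frac12(u+1)\nu_\Gamma$ for every section $s$ of level $u\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a tip $D$ has $p=p(D)>1$. Let $W\subset\K[t]$ be the space of functions
on $X$ with at most simple poles above $\Gamma$ and no other poles. It is closed under
$\partial/\partial t$, and $W\cap\K=\C$ since $p>1$. So its elements have constant leading
coefficients. By Lemma~\ref{lem!count} we have $W\ne\C$, so $t-c\in W$ for some
$c\in\K$. By \eqref{eq!cap},
\[
-1/p\le x_D(t-c)\le\rho(R)\le-1/p(R).
\]
Since $p(R)\le p$, we conclude that $p(R)=p$. This equality also holds for tips with
$p=1$.

It follows that no node of the fibre is blown up in forming $\bT$, since
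that would lead to a tip of larger multiplicity. By \eqref{eq!form}, a
component of $\bT$ at distance $j$ from $\ell_R$ has radius $\rho(R)+j/p(R)$.

Let $D'$ be a divisor of $X$ in $\bT$ that is not a tip. Let $\Delta'$ be the part of
$\Delta$ on the descendants of $\ell_{D'}$. No component $\ell$ of $\Delta'$ is a
$(-1)$-curve, so $\Delta'\cdot\ell=K\cdot\ell\ge0$. As $\bT$ is negative definite,
$\Delta'=0$. Every descendant $\ell$ therefore has $-K\cdot\ell=\pi^*H\cdot\ell>0$, and is
a tip. So $D'$ is the parent of a tip $D$, and $q(D')\le q(D)$. Put $\nu_\Gamma=2$ if
there is such a $D'$ above $\Gamma$, and $\nu_\Gamma=1$ otherwise. Then (a) holds.

Return to a tip with $p>1$. By \eqref{eq!cap}, the function $t-c$ would have a pole
above any other relevant curve, so there is none. By \eqref{eq!cap} again,
the elements of $W$ have degree at most $2$. Hence $c_\Gamma\le\dim W-1\le2$ and
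$h^{2,1}(X)\le4$. So all tips have $p=1$.

Now (b) follows from \eqref{eq!cap}. If $\nu_\Gamma=1$ we use a tip, for which
$\rho(R)\le-1$. If $\nu_\Gamma=2$ we use $D'$, for which $\rho(D')\le-1$ and
$\rho(R)\le-2$. For (c), take a tip $D$ at distance $j\ge\nu_\Gamma$ from $\ell_R$. Then
\eqref{eq!ord} and \eqref{eq!cap} give
$\Theta(s)_\Gamma\ge\frac12(u+1)j-u\rho(D)$.
\end{proof}

We also need a lower bound for log discrepancies. The case $\mu=1$ may be compared with
the bound $\frac12$ of Han, Jiang and Luo for conic bundles \cite{HJL}.

\begin{lemma}\label{lem!lct}
Every divisor $E$ above a curve satisfies $\alpha(E)\ge1/(\mu+1)$.
\end{lemma}

\begin{proof}
Put $d=\mu+1$, so that $\deg P\le md$ for every section. Let $E$ be a counterexample,
of radius $\rho$. Choose a centre $c$ all of whose exponents are less than $\rho$, and let
$e$ be their least common denominator. We may assume that $e$ is minimal among
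counterexamples. Let $\tau_0$ be the least exponent such that the exponents
$\le\tau_0$ have least common denominator $e$; put $\tau_0=-\infty$ if $e=1$.

Write $\alpha(\tau)$ for the value of $\alpha$ at the disc with centre $c$ and radius
$\tau$. For $\tau>\tau_0$ this disc has at least $e$ disjoint conjugates, so it contains at
most $md/e$ roots of~$P$. By \eqref{eq!ord}, the slopes of $\alpha(\tau)$ for
$\tau\ge\tau_0$ lie between $1-d/e$ and~$1$. If $e>d$, then
$\alpha(\tau_0)\le\alpha(\rho)$, contrary to the minimality of $e$. So $e\le d$.

Write $\rho=\tau+\theta$ with $\tau\in\frac1e\Z$ and $0\le\theta<\frac1e$. Then
$\tau\ge\tau_0$. The discs of radii $\tau$ and $\tau+\frac1e$ have $p\le e$, so
\[
\tfrac1e\le\alpha(\tau)\le\alpha(E)+(\tfrac de-1)\theta,\qquad
\tfrac1e\le\alpha(\tau+\tfrac1e)\le\alpha(E)+\tfrac1e-\theta.
\]
The second inequality gives $\theta\le\alpha(E)$, and then the first gives
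$\alpha(E)\ge1/d$.
\end{proof}

\subsection{The bound for the additive group}\label{s!gabound}

We prove Theorem~\ref{th!main}\eqref{main2} for $\Ga$.
Suppose that $h^{2,1}(X)\ge9$. Summing over the relevant curves, put
\[
\Phi=\sum\nu_\Gamma\Gamma,\qquad V=H^0(X,\Phi_X)\cap\K.
\]

\subsubsection{A linear system on $S$}
Let $P\in H^0(X,\Phi_X)$ have degree $d\ge1$. At a relevant curve,
Lemma~\ref{lem!nu}(b) gives $w(a)\ge-\nu_\Gamma+d(\nu_\Gamma-\frac12)>-1$.
At any other visible curve $w(a)\ge0$, since the radii are $\le0$. So $a$ has no
poles on $X$. Hence $a$ is constant, and $d\le2$. In particular,
\begin{equation}\label{eq!inv}
\text{if $P$ and $\xi P$ lie in $H^0(X,\Phi_X)$ for some $\xi\in\K\setminus\C$, then $P\in V$.}
\end{equation}

We claim that
\begin{equation}\label{eq!dimV}
\dim V\ge8,\qquad\text{and}\qquad\dim V\ge9\ \text{ if }\mu<2.
\end{equation}
Suppose first that $\Phi$ is not a single reduced curve. Then
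$H^0(X,\Gamma_X)\subset\K$ for each relevant $\Gamma$: if $P$ in this space had positive
degree, Lemma~\ref{lem!nu}(b) would make the constant $a$ vanish along a component of
$\Phi-\Gamma$. These spaces have dimension at least $c_\Gamma+1$ by
Lemma~\ref{lem!count}. Multiplying them together gives
$\dim V-1\ge\sum\nu_\Gamma c_\Gamma\ge9$.

If instead $\Phi=\Gamma$, then $H^0(L+\sum\tD_i)\subset H^0(X,\Phi_X)$ has dimension at
least $10$. Each of the degrees $1$ and $2$ accounts for at most one dimension.
If $\mu<2$, choose $\tX$ to contain $E_\infty$. For small $\epsilon$, the coefficient
of $E_\infty$ in $L$ is at most $1$, so degree $2$ does not occur. This proves
\eqref{eq!dimV}.

Let $M$ be the least divisor on $S$ with $V\subset H^0(S,M)$. It is effective and
nef, $M_X\le\Phi_X$, and $V=H^0(S,M)$. By Lemma~\ref{lem!nu}(c) and negativity,
\begin{equation}\label{eq!M}
\Theta(s)\ge\tfrac12(u+1)M\quad\text{for every section $s$ of level $u\ge0$.}
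\end{equation}
So $-K_S-M$ is big, and $K_S+M$ is negative on some $K_S$-negative extremal ray.
If this ray is spanned by a $(-1)$-curve, then $M$ is trivial on it; we contract it and repeat.
We cannot end at $\PP^2$, where we would have $\deg M\le2$ and $\dim V\le6$.
So $M$ is the pullback of $lF$ or of $\sigma+lF$ under a birational morphism
$S\to\F_n$. We exclude the two cases in turn.

\subsubsection{The case $M\sim\sigma+lF$}
Since $M$ is nef and $-K_S-M$ is big, $l=n$ or $n+1$. As $\dim V=2l-n+2\ge8$, either
$l=n\ge6$ or $l=n+1\ge5$. Taking $u=\mu$ in \eqref{eq!M} gives
\begin{equation}\label{eq!mu}
\mu+1\le(2n+4)/l.
\end{equation}
So $\mu<2$, and \eqref{eq!dimV} improves the alternatives to $l=n\ge7$ or $l=n+1\ge6$.
In both cases $nl>4n+8$. By Lemma~\ref{lem!lct} and \eqref{eq!mu}, every divisor
$E$ above $\sigma$ has $\alpha(E)>2/n$.

Let $\tX$ be a log resolution of $X$ and of the pullback of $\sigma$, with morphisms
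$f\colon\tX\to\F_n$ and $h\colon\tX\to\PP^1$. Let $\xi$ be a coordinate on $\PP^1$
with pole at the fibre $F$. For general $\sigma'\in|\sigma+nF|$, put
\[
J=\bigl\lceil K_{\tX/X}+\tfrac2nf^*(\sigma'-\sigma)\bigr\rceil.
\]
Since $\frac2n(\sigma'-\sigma)\equiv2F$, Kawamata--Viehweg vanishing gives
$H^1(J-2f^*F)=0$. So the bundle $h_*\cO(J-f^*F)$ on $\PP^1$ is globally generated.
The inequality $\alpha(E)>2/n$ says that $J$ is effective on the generic fibre of $h$.
Hence the function $1$ is a $\C(\xi)$-linear combination of functions
$P\in H^0(J-f^*F)$.

Each such $P$ lies in $H^0(X,(\sigma'-F)_X)$. Choose $e\in\K$ with
$\dv e+M=\sigma'+(l-n)F$. Then $eP\xi^j\in H^0(X,\Phi_X)$ for $0\le j\le l-n+1$, so by
\eqref{eq!inv} all these functions lie in $V$. Therefore $P\in H^0(\F_n,\sigma'-F)$.
Since $(\sigma'-F)\cdot\sigma<0$, every such $P$ vanishes along $\sigma$. Then so does $1$,
which is absurd.

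\subsubsection{The case $M\sim lF$}
Here $l\ge7$. Each fibre of $S\to\PP^1$ contains a visible curve, so $\Phi$ is not a single
reduced curve. Take a tip $D$ above a relevant $\Gamma$. Lemma~\ref{lem!count} gives
a nonconstant $\xi\in H^0(X,Z+D)\subset V$. Its only visible pole is a simple pole along
$\Gamma$, so $\xi$ is a coordinate on $\PP^1$, and its polar divisor on $X$ is
$F_\infty=Z+D$. Let $F_0$ be its divisor of zeros on $X$. Multiplying by a suitable
element of $\C(\xi)$ and applying \eqref{eq!inv}, we find that
\begin{equation}\label{eq!pencil}
H^0(X,F_0+F_\infty)\subset\C(\xi).
\end{equation}

The divisor $F_0$ is movable, and $X$ is a Mori dream space \cite{BCHM}. So
$H'+F_0$ is nef and big on some small $\Q$-factorial modification $X_1$ of $X$.
Choose the log resolution $\tX$ with a morphism $\pi_1\colon\tX\to X_1$.
As $H$ and $H'$ are ample on $X$, the negativity lemma gives $\pi_1^*H\ge\pi^*H$ and
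$\pi_1^*H'\ge\pi^*H'$. The first inequality shows that $X_1$ is terminal. The second
shows that
\[
L_1=\bigl\lceil K_{\tX/X_1}+\pi_1^*(\epsilon Z+F_0)\bigr\rceil
\ \ge\ L+\lfloor\pi_1^*F_0\rfloor.
\]
By Kawamata--Viehweg vanishing $H^1(L_1)=0$. So every element of
$H^0((L_1+\tD)|_{\tD})$ lifts to $H^0(X,F_0+F_\infty)$. Since $D$ lies in a fibre of
$\xi$, it follows from \eqref{eq!pencil} that
\begin{equation}\label{eq!one}
h^0\bigl(\tD,(L_1+\tD)|_{\tD}\bigr)\le1.
\end{equation}

Put $B=\pi_1^*F_0|_{\tD}$. Over the smooth locus of $X_1$ we have
$L\le K_{\tX/X_1}+\pi_1^*Z$, and so
\[
L+\tD+\dv\xi\ \le\ \pi_1^*F_0+K_{\tX}+\tD-\pi_1^*(K_{X_1}+D).
\]
Restrict this to $\tD$. The singularities of $X_1$ are isolated, and the conductor of
$D\subset X_1$ is effective. So $(L+\tD)|_{\tD}$ is linearly equivalent to a divisor
that is $\le B$ along every curve not contracted by~$\pi_1$.

Let $\eta\in\Pic^0\tD$. By Lemma~\ref{lem!count}, there is then a divisor $N$ of class
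$\eta$ such that $N+B\ge0$ along all these curves. On the contracted curves $N+B$ has
degree zero, so $N+B\ge0$ by the negativity lemma. Thus $|\lfloor B\rfloor+\eta|$ is
nonempty for every $\eta$.

Now add a member of $|(L+\tD)|_{\tD}+\eta|$ to a member of $|\lfloor B\rfloor-\eta|$.
As $\eta$ varies we obtain infinitely many different divisors in
$|(L+\tD)|_{\tD}+\lfloor B\rfloor|$, since $q(D)>0$ and an effective divisor has only
finitely many effective subdivisors. This contradicts \eqref{eq!one}, and completes the
proof of the bound in Theorem~\ref{th!main}\eqref{main2}.\qed

\section{Explicit examples}

\subsection{The limits of the theorem}

\begin{example}\label{eg!sharp}
Consider the quasismooth hypersurface
\[
Y_6\colon(uv=x^6+y^6+z^3)\subset\PP(1,1,2,3,3),
\]
in coordinates $x,y,z,u,v$. It has two singular points $\frac13(1,1,2)$, and $-K_Y=4A$
with $A=\cO(1)$. The group $\Gm$ acts with weights $1$ and $-1$ on $u$ and $v$.
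The fixed curve $C=(u=v=0)$ is smooth of genus~$4$ and misses the singular points.
The cones $u=0$ and $v=0$ both lie above $C\subset\PP(1,1,2)$, so
$h^{2,1}(Y)=4$ by Lemma~\ref{lem!h21}.

Let $X\to Y$ be the blowup of $C$, with exceptional divisor $E$. It is the graph
of $(u:v)$ in $Y\times\PP^1$, and $-K_X=A+(3A-E)$ is the restriction of an ample class on
that product. So $X$ is a Fano 3-fold with a faithful $\Gm$-action. It has index~1, since
$A$ and $E$ form a basis of its class group. Its invariants are
\[
h^{1,1}(X)=2,\qquad h^{2,1}(X)=4+4=8,\qquad e(X)=-10.
\]
This proves the sharpness claimed in Theorem~\ref{th!main}\eqref{main2}.
\end{example}

\begin{remark}
None of the three hypotheses of Theorem~\ref{th!main}\eqref{main3} can be dropped.
Example~\ref{eg!sharp} shows this for the Picard rank, and the Mukai--Umemura 3-fold
for $h^{2,1}$. For the index, the hypersurface $uv=x^4+y^4+z^4$ in $\PP(1,1,1,2,2)$ has
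index~3, $h^{2,1}=3$ and a $\Gm$-action. We have not decided whether
part~\eqref{main3} extends to index~2.
\end{remark}

\subsection{A Fano 3-fold with no elephant}

\begin{example}
The 3-fold $X_{12,14}\subset\PP(2,3,4,5,6,7)$ has $|{-}K_X|=\emptyset$, so $g_X=-2$.
Its basket consists of seven points of index~2, two of index~3 and one of index~5.
With $h^{1,1}=1$ and $h^{2,1}=18$ from \cite{BF}, Theorem~\ref{th!main} gives
\[
h^1(X,T_X)=19+2-15+18-1=23.
\]
This is the value found by computer in \cite{BF}, where it is observed that the moduli
formula holds in this case although its hypothesis fails.
\end{example}

\subsection{Codimension 4 and higher}

For Fano 3-folds constructed by unprojection \cite{TJ}, the Euler characteristic
comes from a count of nodes, while the Picard rank is harder to find.
The Picard rank is not needed to count moduli.

\begin{cor}
If $X$ is a Fano 3-fold of index~1 with $e(X)<-10$, then $\Aut X$ is finite and
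\[
h^1(X,T_X)=20-g_X-\sum_\cB(r-1)-\tfrac12e(X).
\]
\end{cor}

\begin{proof}
We have $h^{2,1}=1+h^{1,1}-\frac12e(X)\ge7+h^{1,1}$. Apply
Theorem~\ref{th!main}\eqref{main3} if $h^{1,1}=1$, and
Theorem~\ref{th!main}\eqref{main2} otherwise. Then apply part~\eqref{main1}.
\end{proof}

By Example~\ref{eg!sharp}, the bound $-10$ is sharp as well.

\begin{example}
Six families in codimension~4 are computed in \cite{BF}, two of them of Picard rank
greater than~1. Five have $h^{2,1}\ge9$. The sixth has $h^{2,1}=8$, Picard rank~1 and
index~1. So $H^0(X,T_X)=0$ for every quasismooth member of all six families.
\end{example}

\end{document}
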